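\documentclass{amsart}
\usepackage{amssymb,array}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bbO}{\mathbb O}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfV}{\mathsf V}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grp}{\mathfrak p}
\newcommand{\grP}{\mathfrak P}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Supersingular abelian surfaces]{On the endomorphism rings of supersingular abelian surfaces over finite fields}
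\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the endomorphism rings in every isogeny class of supersingular abelian surfaces over every finite field, both up to conjugacy and up to ring isomorphism. Xue and Yu obtained the first count for the superspecial surfaces with Weil number $\pm\sqrt q$, where $q$ is an odd power of $p$. We remove the restrictions on the surface, on the isogeny class and on the field. In their isogeny class the two counts differ. The difference is governed by the number of surfaces over $\F_p$ that are isomorphic to their quadratic twist, for which we prove a formula free of class numbers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q=p^a$, and let $D$ be the quaternion $\Q$-algebra ramified at $p$ and $\infty$. Deuring showed that the endomorphism rings of supersingular elliptic curves over $\ol\F_p$ are the maximal orders of $D$, and he found a formula for their number \cite{De}. This paper gives the corresponding count for supersingular abelian surfaces over $\F_q$. A surface is \emph{supersingular} if it is geometrically isogenous to a product of supersingular elliptic curves, and \emph{superspecial} if it is geometrically isomorphic to such a product. Endomorphisms are taken over the ground field.

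There are two natural ways to count. Let $X$ run through an isogeny class over $\F_q$, and let $\pi$ be its Frobenius endomorphism. The ring $\End(X)$ is an order in the common endomorphism algebra, well defined up to conjugation. Its conjugacy class is called its \emph{type}. Since $\pi$ generates the center, a type is the same as an isomorphism class of pairs $(\End(X),\pi)$. We attach three numbers to the isogeny class:
\begin{align*}
s&=\text{the number of types of $\End(X)$ with $X$ superspecial},\\
t&=\text{the number of types of $\End(X)$ with $X$ arbitrary},\\
r&=\text{the number of rings $\End(X)$ up to ring isomorphism}.
\end{align*}
Our starting point is the following result \cite[Theorem 1.2]{XY}, in which $F=\Q(\sqrt p)$ and $h(d)$ is the class number of $\Q(\sqrt d)$.

\begin{thm}[Xue--Yu]\label{thm:XY}
Let $a$ be odd. For the isogeny class of surfaces with Weil number $\pm\sqrt q$ one has $s=T(p)$. Here $T(2)=1$, $T(3)=2$, $T(5)=3$, and for $p\ge7$,
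\[
T(p)=\begin{cases}
\frac12\zeta_F(-1)+\bigl(13-5\bigl(\frac2p\bigr)\bigr)\frac{h(-p)}8+\frac{h(-2p)}4+\frac{h(-3p)}6& p\equiv3\pmod4,\\[3pt]
8\zeta_F(-1)+\frac12h(-p)+\frac23h(-3p)& p\equiv1\pmod4.
\end{cases}
\]
\end{thm}

We determine $s$, $t$ and $r$ for all supersingular isogeny classes of surfaces and all $q$. Write $[\mathcal P]$ for $1$ or $0$ according as the statement $\mathcal P$ is true or false, and put
\[
\epsilon=1+[a\ge3],\qquad \kappa=[4\mid a]+[a\ge6],\qquad e_n=[p\not\equiv1\bmod n].
\]
We begin with the isogeny class of Theorem~\ref{thm:XY}.

\begin{thm}\label{thm:real}
The number $f(p)$ of isomorphism classes of abelian surfaces over $\F_p$ with $\pi^2=p$ that are isomorphic to their quadratic twist is
\[
f(p)=\begin{cases}
1&p=2,\\
\frac14(p+5)&p\equiv3\pmod4,\\
\frac13(p-1+2e_3)+e_8&p\equiv1\pmod4.
\end{cases}
\]
Let $a$ be odd. The superspecial surfaces over $\F_q$ with Weil number $\pm\sqrt q$ have exactly $\frac12(T(p)+f(p))$ endomorphism rings up to ring isomorphism. For the whole isogeny class,
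\[
t=\epsilon\,T(p),\qquad r=\epsilon\,\frac{T(p)+f(p)}2 .
\]
\end{thm}

The two formulas give $f(p)=T(p)$ for every $p<41$, whereas $T(41)=16$ and $f(41)=14$. Thus $T(p)$, which counts types, is in general larger than the number of abstract rings in the superspecial case.

We label an arbitrary supersingular isogeny class by the characteristic polynomial $P$ of $\pi/p^{(a-1)/2}$ if $a$ is odd, and of $\pi/p^{a/2}$ if $a$ is even. Quadratic twisting replaces $P(x)$ by $P(-x)$ and does not change the endomorphism rings, so we list only one of these two polynomials. For odd $a$ we use
\[
\lambda_\pm=1+[\pm p\equiv1\bmod4],\qquad
c=1+[p\ne2]+[p\equiv3\bmod 4].
\]
For even $a$, let $\Phi_n$ be the $n$-th cyclotomic polynomial. Put $b=|\Pic(\Z[\sqrt{-p}])|$ and $b'=e_4\,h(-p)$. For $p\ge5$ define
\begin{equation}\label{eq:mu}
\begin{aligned}
12\mu_1^\pm&=\tfrac12(p-1)+3e_4+4e_3\pm3(b'+b),\\
12\mu_2^\pm&=\tfrac12(p-1)-3e_4+4e_3\pm3(b'-b),\\
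12\mu_3^\pm&=p-1-4e_3\pm6b',
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:ht}
\begin{aligned}
h_1&=\mu_1^++\mu_1^-,& h_2&=h_1+\mu_3^++\mu_3^-,& h_3&=\tfrac13(p+1),\\
t_1&=\mu_1^+,& t_2&=\mu_1^++\mu_3^+,& t_3&=\tfrac12(h_3+b+b').
\end{aligned}
\end{equation}
The numbers $h_3,t_3$ are needed only when $p\equiv2\pmod 3$. For $p\le3$ let all $h_m,t_m$ be $1$. For $p=3$ let $\mu_1^+=1$ and let the other $\mu_j^\pm$ be $0$. Finally, for odd $p$ and $d=1,2$ put
\[
Q_d^\pm=2(\mu_1^\pm)^d+(\mu_2^\pm)^d+(\mu_3^\pm)^d+(\mu_1^\pm+\mu_3^\pm)^d .
\]

\begin{thm}\label{thm:main}
For the remaining isogeny classes of supersingular abelian surfaces over $\F_q$, the numbers $s,t,r$ are as follows.

\smallskip
{\rm(1)} If $a$ is odd:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c}
P&&s&t=r\\ \hline
(x^2+p)^2&\text{all }p&c&\epsilon c\\
(x^2-px+p)^2&p=2,3&1&\epsilon\\
x^4+p^2&p\ne2&1&2\\
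&p=2&4&5\\
x^4\pm px^2+p^2&p\ne3&\lambda_\pm&2\lambda_\pm\\
&p=3&2\lambda_\pm&3\lambda_\pm\\
(x^2+p)(x^2-px+p)&p=2,3&2(p-1)&3(p-1)\\
x^4-2x^3+2x^2-4x+4&p=2&1&2\\
x^4-5x^3+15x^2-25x+25&p=5&1&2
\end{array}
\]

{\rm(2)} If $a$ is even, where $(n,\ell)$ stands for $(3,3)$ or $(4,2)$:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c|c}
P&&s&t&r\\ \hline
\Phi_1^4&\text{all }p&1&1+\kappa&t\\
\Phi_n^2&p\equiv1\ (n)&1&2&t\\
&p\equiv-1\ (n)&2&3+\kappa&t\\
&p=\ell&2&2+\epsilon&t\\
\Phi_5&e_5=1&1&2+[p\equiv4\ (5)]&2\\
\Phi_8&e_8=1&1&3-[p=2]&t\\
\Phi_{12}&e_{12}=1&1&3&t\\ \hline
\Phi_3\Phi_4&e_3=e_4=1&1&2+[p\ge5]&2\\
\Phi_3\Phi_6&p\equiv5\ (6)&2&6&5\\
&p=2,3&2&4+[p=2]&4\\
\Phi_1^2\Phi_6&e_3=1&t_1&t_1+h_1&2s\\
\Phi_1^2\Phi_n&p\equiv-1\ (n)&t_1+t_\ell&s+h_1+h_\ell&2s\\
&p=\ell&2&p+1&t\\
\Phi_1^2\Phi_2^2&p\ne2&Q_2^+&2Q_2^++Q_2^-&\frac12(t+2Q_1^++Q_1^-)\\
&p=2&3&3+\epsilon&t
\end{array}
\]
\end{thm}

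Adding over the isogeny classes and removing repetitions gives the two-dimensional analogue of Deuring's formula.

\begin{cor}\label{cor:total}
Let $N(q)$ be the number of isomorphism classes of rings that occur as the endomorphism ring of a supersingular abelian surface over $\F_q$.

{\rm(1)} Let $a$ be odd. Then $N(2^a)=3\epsilon+14$, $N(3^a)=5\epsilon+14$, and for $p\ge5$,
\[
N(q)=\epsilon\Bigl(\frac{T(p)+f(p)}2+c\Bigr)+8+2[p=5].
\]

{\rm(2)} Let $a$ be even. Then $N(2^a)=29+2\epsilon+2\kappa$, $N(3^a)=34+\epsilon+2\kappa$, and for $p\ge5$,
\begin{align*}
N(q)={}&Q_2^++Q_1^++\tfrac12(Q_2^-+Q_1^-)+2e_4(t_1+t_2)+e_3(2t_1+2t_3+2e_4+5)\\
&+(1+\kappa)(1+e_3+e_4)+4+2e_5+3e_8+3e_{12}.
\end{align*}
\end{cor}

Several ingredients come from earlier work. The superspecial surfaces themselves were counted by Xue, Yang and Yu \cite{XYY1,XYY2} and by Xue, Yu and Zheng \cite{XYZ}. We take the list of isogeny classes, the parity principle and the lattice method from \cite{XYY1}. The local lattices in even degree were classified in \cite{XYY2,XYZ}; we derive them again because we need the action of their endomorphisms on the Lie algebra. Non-superspecial surfaces are reached through the isogenies of degree $p$ studied by Oort \cite{Oo} and Moret-Bailly. C.-F.~Yu and J.-D.~Yu \cite{YY} used these isogenies to find the local endomorphism rings over $\ol\F_p$, and Xue and Yu \cite{XY2} used them to find the size of the isogeny class of $\sqrt q$.

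For maximal orders, the question behind $f(p)$ is related to improper automorphisms of quaternary quadratic forms. See Kitaoka \cite{Ki} and Ponomarev \cite{Po} for forms of discriminant $p$, and Chan and Peters \cite{CP} for forms of discriminant $4p$. Our computation does not use these results and covers the non-maximal orders as well. It is a twisted mass count, in the spirit of Saito's twisted trace formula \cite{Sa}. The value of $T(p)$ is quoted from Theorem~\ref{thm:XY} and is not reproved.

Section~\ref{sec:prelim} reduces the problem to superspecial surfaces. Theorem~\ref{thm:real} is proved in Section~\ref{sec:twist}. The two parts of Theorem~\ref{thm:main} and Corollary~\ref{cor:total} are proved in Sections~\ref{sec:odd} and~\ref{sec:even}.

\section{Preliminaries on supersingular surfaces}\label{sec:prelim}

Put $k=\F_q$ and let $\sigma$ be the Frobenius automorphism. We write $\omega$ for a primitive cube root of unity, a subscript $\ell$ for $\ell$-adic completion, and a hat for tensoring with $\wh\Z$. The \emph{index} of an order is its index in a maximal order containing it. It is invariant under ring isomorphisms.

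Let $X$ be a supersingular surface over $k$, and let $\ol X=X\otimes\bar k$. Let $M$ be its covariant Dieudonn\'e module, so that $\Lie X=M/\sfV M$ and $\sfV^a=\pi$. We use Tate's theorem in its usual form \cite{Wa}: the members of an isogeny class are the orbits of the unit group of the endomorphism algebra on the families of Tate and Dieudonn\'e lattices, and endomorphism rings can be computed locally. In particular, every order in the \emph{genus} of $\End(X)$, that is, locally conjugate to it, is the endomorphism ring of an isogenous surface with the same Dieudonn\'e module.

Consider the $\sigma^{-2}$-linear operator $\tau=\sfV^2/p=\sfF^{-1}\sfV$. By \cite{Oo}, $X$ is superspecial if and only if $\sfF M=\sfV M$, that is, $\tau M=M$. Put
\[
\gamma=\pi^2/q\quad(a\text{ odd}),\qquad \gamma=\pi/p^{a/2}\quad(a\text{ even}).
\]
This central element has finite order. It acts on $M\otimes\Q$ as a power of $\tau$, and as $\tau$ itself when $a\le2$. So it is an automorphism of every superspecial member $Y$ of the isogeny class. For such a $Y$ we put
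\[
R=\End(Y),\qquad R^\flat=\{\alpha\in R:\alpha\text{ acts on }\Lie Y\text{ as a scalar}\}.
\]
The order $R^\flat$ agrees with $R$ away from $p$, and its completion is normalized by $\wh R^\times$. It may depend on $Y$ and not only on $R$.

\begin{lem}[cf.\ {\cite[Theorem 1.3]{XYY1}}]\label{lem:parity}
For a given label $P$, the triples $(R,R^\flat,\gamma)$ arising from superspecial surfaces depend only on the parity of $a$.
\end{lem}

\begin{proof}
Let $a'\ge1$ have the parity of $a$, and put $\pi'=p^{(a'-a)/2}\pi$. Since $\sfV^2M=pM$, we have $\pi'M=\sfV^{a'}M$. Hence $\pi'$ is the relative $p^{a'}$-Frobenius of $\ol Y$ followed by an isomorphism onto $\ol Y$. This isomorphism is a descent datum, because $\pi'^{\,am}=\pi^{a'm}$ for sufficiently divisible $m$. So $\pi'$ is the Frobenius of a model of $\ol Y$ over $\F_{p^{a'}}$. For both models, $R$ is the centralizer of $\pi$ in $\End(\ol Y)$, with the same action on $\Lie\ol Y$ and the same $\gamma$.
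\end{proof}

We next describe the superspecial Dieudonn\'e lattices. For odd $a$ we may take $a=1$. They are then the $\Z_p$-lattices stable under $\Z[\pi,\gamma]$, and $\Lie Y=M/\pi M$. An element $\alpha\in R$ acts as an integer $m$ on $\Lie Y$ exactly when $(\alpha-m)/\pi\in R$. Therefore
\begin{equation}\label{eq:flatodd}
R^\flat=\Z+\pi R\qquad(a=1).
\end{equation}

Let $a$ be even. Write $O_p=\Z_{p^2}[\Pi]$ for the maximal order of $D_p$, with $\Pi^2=p$. The $\tau$-invariants $L$ of $M\otimes W(\bar k)$ form a $\Z_{p^2}$-structure on that module. With $\Pi$ acting as $\sfV$, the module $L$ is free of rank $2$ over $O_p$. We make it a right module by the canonical involution. The Frobenius of $\bar k/k$ acts on $M\otimes W(\bar k)$ as $\gamma\tau^{-a/2}$. Hence the superspecial Dieudonn\'e lattices over $k$ correspond to the $\gamma$-stable $O_p$-lattices in $L\otimes\Q$, and
\[
R_p=\End_{O_p[\gamma]}(L),\qquad \Lie\ol Y=\ol L\otimes_{\F_{p^2}}\bar k,\quad\text{where }\ol L=L/L\Pi .
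\]

Now suppose that $X$ is not superspecial. It contains a unique copy of $\alpha_p$, and $Y=X/\alpha_p$ is superspecial \cite[Corollary 7]{Oo}. The module $M(X)$ is the inverse image in $M(Y)$ of a $k$-line $\xi\subset\Lie Y$ with $\tau\xi\ne\xi$. Conversely, every such line in the Lie algebra of a superspecial $Y$ defines a non-superspecial $X$, and we say that $X$ \emph{lies over} $Y$. Endomorphisms of $X$ preserve $\alpha_p$, so
\[
\End(X)=\{\alpha\in R:\alpha\xi\subseteq\xi\}\supseteq R^\flat .
\]

\begin{prop}\label{prop:flat}
Let $Y$ be a superspecial surface over $k$.
\begin{enumerate}
\item Suppose that $\gamma\notin R^\flat$. Then every $X$ over $Y$ has $\End(X)=R$ or $R^\flat$, and $R^\flat$ occurs.
\item Suppose that $\gamma\in R^\flat$, and either that $a$ is odd or that all eigenvalues of elements of $R$ on $\Lie Y$ lie in $\F_{p^2}$. Then there is an $X$ over $Y$ if and only if $a\ge3$, and every such $X$ has $\End(X)=R^\flat$.
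\item Suppose that $a$ is even and that $R\to\End(\ol L)=\Mat_2(\F_{p^2})$ is surjective. Then every $\End(X)$ is either $R^\flat$ or the inverse image $R^\sharp$ of a quadratic extension of $\F_{p^2}$ in $\Mat_2(\F_{p^2})$. The first occurs if and only if $a\ge6$, and the second if and only if $4\mid a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha\in\End(X)\smallsetminus R^\flat$ have eigenvalue $\nu\in k$ on $\xi$. As $\alpha$ commutes with $\tau$, it has eigenvalue $\sigma^{-2j}(\nu)$ on $\tau^j\xi$. So its only eigenlines are $\xi$ and $\tau\xi$, we have $\tau^2\xi=\xi$, and $\nu\in\F_{p^4}\smallsetminus\F_{p^2}$. This is impossible in case (2). In case (1), $\gamma$ commutes with $\alpha$, so $\xi$ is an eigenspace of $\gamma$. Since $\gamma$ is central, it follows that $\End(X)=R$.

If $a\le2$, then $\tau=\gamma$, and a line that is not $\tau$-stable exists exactly when $\gamma\notin R^\flat$. If $a\ge3$, there are $q+1>p^2+3$ lines. At most $p^2+1$ of them are $\tau$-stable, and in case (1) at most two are $\gamma$-stable. This proves (1) and (2).

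In case (3), $\gamma$ acts as a scalar, so a line is $k$-rational if and only if it is fixed by $\tau^{a/2}$. A basis of $\ol L$ thus identifies the admissible lines with $\mathbb P^1(\F_q)\smallsetminus\mathbb P^1(\F_{p^2})$. The matrices preserving a point of degree $d$ over $\F_{p^2}$ form a quadratic extension if $d=2$, and are scalar if $d\ge3$. The possible $d$ are the divisors of $a/2$ other than $1$.
\end{proof}

\begin{cor}\label{cor:double}
Let $a$ be odd and let $P$ be the square of a quadratic polynomial. Then $t=\epsilon s$, and $r$ is $\epsilon$ times the number of isomorphism classes of rings $\End(Y)$ with $Y$ superspecial.
\end{cor}

\begin{proof}
We describe $R$ and $R^\flat$ over $\F_p$. The quadratic polynomial is Eisenstein at $p$, so $\Z_p[\pi]$ is a discrete valuation ring with residue field $\F_p$. Hence $R_p\simeq\Mat_2(\Z_p[\pi])$ is maximal, $R_p^\flat$ is not maximal, and $\gamma\in R^\flat$. By \eqref{eq:flatodd}, $\pi R$ is the only maximal ideal of $R^\flat$ containing $p$, and $R$ is its left order. So $R\mapsto R^\flat$ is well defined and injective, both on types and on isomorphism classes. Now apply Proposition~\ref{prop:flat}(2).
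\end{proof}

We shall also use a standard consequence of strong approximation. Let $R$ be an order in $\Mat_2(D)$ or in a quaternion algebra over an imaginary quadratic field. Let $K$ be the center, and let $K_+^\times$ be $\Q_{>0}$ or $K^\times$ respectively. Then the types in the genus of $R$ are in bijection with
\begin{equation}\label{eq:SA}
\wh K^\times/K_+^\times\Nr(\mathcal N(\wh R)),
\end{equation}
where $\mathcal N$ denotes the normalizer and $\Nr$ the reduced norm.

\section{Surfaces isomorphic to their quadratic twist}\label{sec:twist}

Let $\Sigma$ be the set of isomorphism classes of surfaces over $\F_p$ with $\pi^2=p$. All of them are superspecial, with endomorphism algebra $D\otimes F$. Put $A=\Z[\sqrt p]$. The quadratic twist $X'$ of $X$ is the model of $\ol X$ with Frobenius $-\pi$, and $\End(X')=\End(X)$. A ring isomorphism between two endomorphism rings sends $\pi$ to $\pm\pi$. Hence twisting induces an involution on the $T(p)$ types, and its orbits are the isomorphism classes of rings.

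\begin{lem}\label{lem:fixed}
This involution has exactly $f(p)$ fixed points.
\end{lem}

\begin{proof}
We recall the following from \cite[Section 4]{XY}. The group $\Pic(A)$ has odd order. The set $\Sigma$ is the disjoint union of the ideal class sets of a maximal order $\bbO_1$ and, if $p\equiv1\pmod4$, of two orders $\bbO_8,\bbO_{16}$ of index $8$ and $16$. Their adelic normalizers are $\wh F^\times\wh\bbO_1^\times$, $\wh F^\times\wh\bbO_4^\times$ and $\wh F^\times\wh\bbO_{16}^\times$. Here $\bbO_4$ agrees with $\bbO_8$ away from $2$, and
\[
(\bbO_8)_2=\begin{pmatrix}A_2&2O_{F,2}\\O_{F,2}&O_{F,2}\end{pmatrix},\qquad
(\bbO_4)_2=\begin{pmatrix}O_{F,2}&2O_{F,2}\\O_{F,2}&O_{F,2}\end{pmatrix}.
\]
Dividing a unit of $(\bbO_4)_2$ by its upper left entry shows that $\wh F^\times\wh\bbO_4^\times=\wh F^\times\wh\bbO_8^\times$. So in all three genera, the surfaces with a given type form one orbit under the action $X\mapsto\gra\otimes_AX$ of $\Pic(A)$.

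We have $(\gra\otimes X)'=\bar\gra\otimes X'$, and the conjugate $\bar\gra$ is inverse to $\gra$ in $\Pic(A)$. An orbit stable under twisting can therefore be identified with an abelian group of odd order on which twisting acts as $g\mapsto g_0g^{-1}$. This map has exactly one fixed point.
\end{proof}

An isomorphism $X\to X'$ is an element $u\in\Aut(\ol X)$ with $u\pi=-\pi u$. Let $\Aut(X,u)$ be the centralizer of $u$ in $\Aut(X)$.

\begin{lem}\label{lem:mass}
The groups $\Aut(X,u)$ are finite, and
\[
2f(p)=\sum_{(X,u)}\frac1{|\Aut(X,u)|},
\]
where the sum is over the isomorphism classes of such pairs.
\end{lem}

\begin{proof}
Fix $X\simeq X'$. The possible $u$ form a coset $U$ of $\Gamma=\Aut(X)$. Choose $\eta\in A^\times$ of infinite order and norm $1$. The group $Z=\langle\eta\rangle$ is central in $\Gamma$, and it has finite index because $D\otimes F$ is totally definite. Since $\eta u\eta^{-1}=\eta^2u$, the conjugation action of $Z$ on $U$ is free and has $2[\Gamma:Z]$ orbits. The group $\Gamma/Z$ permutes these orbits, and the stabilizer of the orbit of $u$ is isomorphic to $\Aut(X,u)$. So $X$ contributes $2$ to the sum.
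\end{proof}

The element $z=u^2$ lies in $\Aut(X,u)$, so it is a root of unity in the division algebra $D\otimes F$. The field $K=\Q(z)$ commutes with $u$ and hence does not contain $\pi$. As $[K(\pi):\Q]\le4$, we get $[K:\Q]\le2$. Thus $z$ has the minimal polynomial of one of $1,-1,i,\omega,-\omega$. Let $m(z)$ be the corresponding part of the sum in Lemma~\ref{lem:mass}.

\begin{prop}\label{prop:masses}
Let $p\ge5$. Then
\[
m(1)=\frac{p-1}3,\qquad m(\omega)=\frac{2e_3}3,\qquad
m(i)=\begin{cases}2e_8&p\equiv1\pmod4,\\1&p\equiv3\pmod 4.\end{cases}
\]
If $p\equiv1\pmod4$, then $m(-1)=m(1)$ and $m(-\omega)=m(\omega)$. If $p\equiv3\pmod4$, then
\[
m(-1)=\frac{p+3}6,\qquad m(-\omega)=\frac{4-2e_3}3 .
\]
\end{prop}

\begin{proof}
If $p\equiv1\pmod4$, then $A$ has a unit $\eta$ of norm $-1$. Replacing $u$ by $\eta u$ changes $z$ to $-z$ and preserves $\Aut(X,u)$. So we need to treat $z=-1$ and $z=-\omega$ only for $p\equiv3\pmod4$.

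\emph{Step 1: isogeny classes of pairs.} The elements $\pi,u$ generate a copy of the quaternion $K$-algebra $\Lambda=(p,z)_K$ in $\End(\ol X)\otimes\Q\simeq\Mat_2(D)$. By the Skolem--Noether theorem, the pairs with a given $z$ form at most one isogeny class. Its endomorphism algebra is the centralizer $C$ of $\Lambda$. Conversely, any embedding of $\Lambda$ can be conjugated so that $\pi$ becomes the Frobenius of a given member of $\Sigma$. Choosing stable lattices as in Step 2 then gives a pair.

If $K=\Q$, an embedding always exists, and $C$ is the quaternion algebra in the Brauer class of $D\otimes\Lambda$. It is definite, of discriminant $d=p$ for $z=1$ and $d=2$ for $z=-1$.

If $K$ is quadratic, its centralizer in $\Mat_2(D)$ is $D\otimes K$. So an embedding exists if and only if $\Lambda\simeq D\otimes K$, and then $C=K$. Both algebras are unramified outside $2p$, and $K$ has only one prime above $2$. By reciprocity it suffices to compare them above $p$. If $p$ is inert, both are split, since $z$ is a square in $\F_{p^2}$. If $p$ splits, $D\otimes K$ is ramified above $p$, and $\Lambda$ is ramified there exactly when $z$ is a non-square in $\F_p$. Hence pairs exist for $z=\omega$ if and only if $e_3=1$, for $z=i$ if and only if $e_8=1$, and always for $z=-\omega$.

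\emph{Step 2: reduction to local factors.} For $\ell\ne p$, the admissible Tate lattices are those stable under the order $O_K\langle\pi,u\rangle$. At $p$, note that $u$ is defined over $\F_{p^2}$ and that its Galois conjugate is $\pi u\pi^{-1}=-u$. Choose $\delta\in\Z_{p^2}^\times$ with $\sigma\delta=-\delta$. Then $u=\delta v$ with $v$ defined on $M\otimes\Q$, and
\[
v\pi=-\pi v,\qquad v^2=z/\delta^2,
\]
where $\delta^2$ is a non-square in $\Z_p^\times$. The admissible Dieudonn\'e lattices are those stable under $O_K\langle\pi,v\rangle$.

For each prime $\ell$, let $w_\ell$ be the sum, over the isomorphism classes of admissible lattices $L$ at $\ell$, of the index of $\Aut(L)$ in the unit group of a maximal order of $C_\ell$ containing it. Then
\begin{equation}\label{eq:mz}
m(z)=\frac{d-1}{24}\prod_\ell w_\ell\quad(K=\Q),\qquad
m(z)=\frac1{|O_K^\times|}\prod_\ell w_\ell\quad(K\ne\Q),
\end{equation}
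provided pairs exist. The first equality is Eichler's mass formula \cite[Chapters 25--26]{Vo}, summed over the genera. The second holds because $K$ has class number one; in this case $w_\ell$ is just the number of lattices modulo $K_\ell^\times$. For $\ell\nmid2p$ the order is Azumaya over $O_{K,\ell}$, so $w_\ell=1$.

\emph{Step 3: the factor at $p$.} At a prime $\grp\mid p$ of $K$, the order $O_{K,\grp}\langle\pi,v\rangle$ is the maximal order of a division algebra if $v^2$ is a non-square. Otherwise it is an Eichler order of level $\grp$, whose lattices are direct sums of copies of two indecomposable ones $P_0,P_1$.

For $z=1$ we are in the first case, and $w_p=1$. For $z=-1$ we are in the second. The lattices are $P_0^2$, $P_1^2$ and $P_0\oplus P_1$, so $w_p=1+1+(p+1)=p+3$. If $K$ is quadratic, the algebra acts on a two-dimensional $K_\grp$-space and so is split. The lattices are $P_0$ and $P_1$. Thus $w_p=2$ if $p$ is inert in $K$, and $w_p=4$ if $p$ splits.

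\emph{Step 4: the factor at $2$.} Let $z=1$. Write $L_\pm$ for the intersections of $L$ with the eigenspaces of $u$. Then $L_-=\pi L_+$ and $2L\subseteq L_+\oplus L_-$. The group $C_2^\times=\GL_2(\Q_2)$ is transitive on the possible $L_+$, so $w_2$ is the number of $L$ with a given $L_+$. Use $\pi$ to identify both groups $\frac12L_\pm/L_\pm$ with $\F_2^2$. Then $L/(L_+\oplus L_-)$ is the graph of an isomorphism between two subspaces of $\F_2^2$. Stability under $\pi$ says that the two subspaces coincide and that the isomorphism has square $1$. Counting by dimension gives $w_2=1+3+4=8$.

For $z=\omega$, apply this to the involution $u^3$ and impose stability under $\omega$. Now $L_+$ is unique modulo $K_2^\times$, and the subspace and its automorphism must be $\F_4$-linear. Only the zero space and the identity of $\F_4$ remain, so $w_2=2$.

Let $z=-1$. Since $-p\equiv1\pmod4$ is the norm of a unit of $\Z_2[u]$, the order $\Z_2\langle\pi,u\rangle$ is the $2$-adic Lipschitz order. It has index $2$ in the maximal order $H$ of the division algebra $\Lambda_2$, and its unit group has index $3$ in $H^\times$. The rational Tate module is $\Lambda_2$ itself. After right multiplication we may assume that $HL=H$, and then that $1\in L$. So $L$ is the Lipschitz order or $H$, and $w_2=3+1=4$.

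For $z=-\omega$, apply this to $u^3$. The Lipschitz order has no unit of order $3$, so only the fractional ideals of $H$ are stable under $\omega$. They form two classes modulo $K_2^\times$, so $w_2=2$.

For $z=i$, the rational Tate module is a line over $\Q_2(u)=\Q_2(\zeta_8)$. Its $u$-stable lattices form a chain. The operator $\pi$ permutes them and has unit determinant, so it fixes each. As $\Q_2(\zeta_8)/\Q_2(i)$ is ramified, $w_2=2$.

Substituting these factors in \eqref{eq:mz} gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $p\ge5$, Lemma~\ref{lem:mass} and Proposition~\ref{prop:masses} give
\[
2f(p)=\begin{cases}
\frac23(p-1)+\frac43e_3+2e_8&p\equiv1\pmod4,\\[2pt]
\frac{p-1}3+\frac{p+3}6+\frac43+1=\frac{p+5}2&p\equiv3\pmod4.
\end{cases}
\]
For any $p$, the Weil restriction of an elliptic curve over $\F_{p^2}$ with Frobenius $p$ lies in $\Sigma$, and $u=(1,-1)$ anticommutes with $\pi$. So $f(p)\ge1$. By Lemma~\ref{lem:fixed}, $f(p)\le T(p)$ and $f(p)\equiv T(p)\pmod2$. This forces $f(2)=1$ and $f(3)=2$. The involution on types has $\frac12(T(p)+f(p))$ orbits, and the remaining assertions follow from Lemma~\ref{lem:parity} and Corollary~\ref{cor:double}.
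\end{proof}

\section{Calculation of type numbers in odd degree}\label{sec:odd}

The isogeny classes in Theorems~\ref{thm:real} and~\ref{thm:main} are exactly those obtained from the lists of simple supersingular classes of dimension $1$ and $2$ in \cite[Section 3]{XYY1}. In this section $a$ is odd and $P\ne(x^2-p)^2$. We describe the superspecial surfaces over $\F_p$ and put $S=\Z[\pi,\gamma]$. Their endomorphism rings are the rings $\End_S(L)$, where $L$ is an $S$-lattice in the $\Q[\pi]$-module with characteristic polynomial $P$ \cite[Theorem 5.1]{XYY1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose first that $P$ is a square, and put $K=\Q(\pi)$. By Corollary~\ref{cor:double} it suffices to treat superspecial surfaces. For $P=(x^2-px+p)^2$, the ring $S$ is $\Z[i]$ or $\Z[\omega]$, and $R=\Mat_2(S)$.

For $P=(x^2+p)^2$ we have $S=\Z[\sqrt{-p}]$. If $p\not\equiv3\pmod4$, the rings $R$ are the maximal orders of $\Mat_2(K)$. By \eqref{eq:SA} and genus theory they form $|\Pic(S)/\Pic(S)^2|=c$ types. When $c=2$, the two types are not isomorphic as rings, since complex conjugation preserves the type of $\Mat_2(S)$. If $p\equiv3\pmod4$, then $L_2$ is $O_{K,2}^2$, $O_{K,2}\oplus S_2$ or $S_2^2$. This gives three genera of orders, of index $1$, $8$ and $16$. In each case $\Nr(\wh R^\times)\supseteq\wh S^\times$, so \eqref{eq:SA} is a quotient of $\Pic(S)/\Pic(S)^2$, which is trivial. This proves the first two rows.

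In the other rows $P$ is square-free, and the rings $R$ are all the orders of $\Q[\pi]$ containing $S$. The ring $R/\pi R$ has $p^2$ elements. If $\gamma\notin R^\flat=\Z+\pi R$, then $R=S+\pi R$, and $R_p=S_p$ by Nakayama's lemma. Conversely, if $R_p=S_p$, then $\gamma$ generates $R/\pi R$, so $\gamma\notin R^\flat$. Thus $R^\flat$ contains $S$, and has already been counted, unless $R_p=S_p$. In that case $R^\flat$ is a new order, and it occurs for every odd $a$ by Proposition~\ref{prop:flat}(1). Therefore
\[
s=\#\{R\supseteq S\},\qquad t=s+\#\{R\supseteq S:R_p=S_p\}.
\]
It remains to determine $S$.

For $P=x^4+p^2$ we have $S=\Z[i][\pi]$ with $\pi^2=pi$. This is a quadratic order over $\Z[i]$, so its overorders correspond to the divisors of its conductor. If $p$ is odd, $S$ is maximal: $\pi$ satisfies an Eisenstein equation above $p$, and $\pi-1$ does so at $1+i$. If $p=2$, then $\pi/(1+i)$ has square $1$, and the conductor is $(1+i)^3$.

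For $P=x^4\pm px^2+p^2$ we have $\gamma=\pm\omega$ and $S=\Z[\omega]\otimes\Z[\sqrt{\pm p}]$. Its conductor over $\Z[\omega]$ is $\lambda_\pm$ if $p\ne3$, and $\lambda_\pm\sqrt{-3}$ if $p=3$. Note that $2$ is prime in $\Z[\omega]$.

For $P=(x^2+p)(x^2-px+p)$, write $\pi=(\pi_1,\pi_2)$. Then $\gamma+1=(0,\pi_2)$, so $S=\Z[\pi_1]\times_{\F_p}\Z[\pi_2]$. It has index $2$ for $p=2$ and index $6$ for $p=3$.

In the last two rows $\gamma$ is a root of unity of order $12$ or $5$, and $S$ is maximal.

This gives the stated $s$ and $t$. In each of these isogeny classes the orders found have distinct indices, so $r=t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}(1)]
The listed isogeny classes have pairwise non-isomorphic endomorphism algebras, with two exceptions, both for $p=3$. First, the $\epsilon$ rings for $(x^2-3x+3)^2$ also occur for $(x^2+3)^2$.

Second, $x^4-3x^2+9$ and $(x^2+3)(x^2-3x+3)$ both have the algebra $\Q(\omega)^2$. Put $B=\Z[\omega]^2$. In both classes, the orders that are maximal at $2$ are
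\[
B,\qquad \Z+\sqrt{-3}\,B,\qquad \Z+\Z\pi+3B .
\]
Since $\pi\equiv(\pm\sqrt{-3},\pm\sqrt{-3})\pmod{3B}$, the third is the same for both classes up to complex conjugation of the factors. The other orders are not shared, as the $2$-part of their index is $4$ in one class and $2$ in the other. So $N(q)$ is the sum of the numbers $r$, less $\epsilon+3$ when $p=3$.
\end{proof}

\section{Calculation of type numbers in even degree}\label{sec:even}

Let $a$ be even. A superspecial surface is described by $\gamma$-stable Tate lattices together with the $O_p$-lattice $L$ of Section~\ref{sec:prelim}. We prove Theorem~\ref{thm:main}(2) by going through the table.

\subsection{Simple endomorphism algebras}
Here $\Z[\gamma]=O_K$ is the ring of integers of a cyclotomic field $K$, and all orders are maximal away from $p$.

Suppose that $P=\Phi_1^4$ or $\Phi_n^2$ with $n=3,4$. Each order $R_p$ found below has $\Nr(R_p^\times)=O_{K,p}^\times$, because it is hereditary or contains the integers of the unramified quadratic extension of $K_p$. The same equality holds for $R^\sharp_p$. Indeed, the kernel of $R_p^\times\to\GL_2(\F_{p^2})$ maps onto the principal units, and $\F_{p^4}^\times$ maps onto the units of the residue field. The different choices of $R^\sharp_p$ are conjugate under $R_p^\times$, and $R_p^\flat$ is normalized by $R_p^\times$. As $K$ has class number one, \eqref{eq:SA} shows that each genus $R$, $R^\flat$, $R^\sharp$ consists of one type.

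For $P=\Phi_1^4$ we have $R_p=\Mat_2(O_p)$. Proposition~\ref{prop:flat}(3) gives $1+\kappa$ orders, with distinct indices.

For $P=\Phi_n^2$, the lattice $L$ is a module over $\mathcal A=O_K\otimes O_p$. If $p$ splits in $K$, then $L$ is unique, $R_p=O_p\times O_p$, and $\gamma$ has distinct eigenvalues on $\ol L$. We get the two orders $R$ and $R^\flat$.

If $p$ is inert, $\mathcal A$ is an Eichler order of level $p$, and $L$ is $P_0^2$, $P_1^2$ or $P_0\oplus P_1$. In the first two cases $R_p=\Mat_2(O_{K,p})$, and Proposition~\ref{prop:flat}(3) gives the same $1+\kappa$ orders for both. In the third case $R_p$ is an Eichler order and $\gamma$ has distinct eigenvalues on $\ol L$, which gives two more orders. Among all these, only this last $R^\flat$ and the order $R^\sharp$ have the same index. They have different residue fields at $p$.

If $p$ is ramified, $\varpi=\gamma-1$ is a uniformizer of $K_p$ and is nilpotent on $\ol L$. Suppose that it acts as zero. Then $\varpi L=L\Pi$, so $L$ is the unique lattice over the maximal order $\mathcal A[\Pi/\varpi]$. Hence $R_p=\Mat_2(O_{K,p})$, acting on $\ol L$ through $\Mat_2(\F_p)$. By Proposition~\ref{prop:flat}(2), the order $R^\flat$, of index $p^3$, occurs exactly when $a\ge4$. If $\varpi$ is nonzero on $\ol L$, then $L$ is cyclic over $\mathcal A$ by Nakayama's lemma, hence free of rank one. Then $R_p\simeq\mathcal A^{\rm op}$ has index $p^2$, and $R^\flat$ has index $p^4$ and always occurs. In all there are $2+\epsilon$ orders.

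Now let $P=\Phi_n$ with $n=5,8,12$. Then $R=O_K$, and $L$ is free of rank one over $O_K\otimes\Z_{p^2}$. We list the possible $R^\flat$. Each is a proper suborder of $\Z[\gamma]$, so Proposition~\ref{prop:flat}(1) applies.

If $p$ is totally ramified, with prime $\grp$, then $\ol L=L/\grp^2L$ and $R^\flat=\Z+\grp^2$. In all other cases each $\grp\mid p$ has even residue degree. Let $e$ be its ramification index. The two embeddings $\Z_{p^2}\to O_{K,\grp}$ split $L_\grp$ into two summands of rank one, and $\Pi$ maps each into the other. Hence
\[
\ol L_\grp\simeq O_K/\grp^j\oplus O_K/\grp^{e-j},\qquad 0\le j\le e,
\]
where $\F_{p^2}$ acts on the two summands through conjugate embeddings. Rescaling one summand shows that every $j$ occurs. There are three cases.
\begin{itemize}
\item If $p$ is inert, $R^\flat$ is the inverse image of $\F_{p^2}\subset O_K/p$.
\item If $n=12$ and $p\le3$, then $e=2$. For $j=1$ we get $\Z+\grp$, of index $p$. For $j=0,2$ we get the inverse image of $\F_{p^2}\subset O_K/p$, of index $p^2$.
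\item If $pO_K=\grp_1\grp_2$ with $\grp_1\ne\grp_2$, we get the inverse images of the graphs of the two isomorphisms $O_K/\grp_1\to O_K/\grp_2$. These are the orders $B_g=\{x:gx\equiv x\bmod\grp_2\}$, for the two $g\in\Gal(K/\Q)$ that exchange $\grp_1$ and $\grp_2$. The Galois conjugates of $B_g$ are $B_g$ and $B_{g^{-1}}$. So the two orders are isomorphic exactly when $g$ has order $4$, that is, when $n=5$.
\end{itemize}
This proves the upper half of the table.

\subsection{Products: the local orders}
In the remaining rows $\gamma=(\gamma_1,\gamma_2)$ has two components, with distinct minimal polynomials $\Phi_m$ and $\Phi_n$. By Goursat's lemma, each local lattice is the fiber product of its two projections over a common quotient $G$. Its endomorphisms are the pairs that descend to $G$ and agree there. The group $G$ is a module over $\Z[x]/(\Phi_m,\Phi_n)$. This ring is
\[
\F_2,\ \F_3,\ \F_2,\ \F_4,\ 0,\ 0\quad\text{for}\quad(m,n)=(1,2),\ (1,3),\ (1,4),\ (3,6),\ (1,6),\ (3,4).
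\]
When it is nonzero, let $\ell$ be its characteristic. Then $G=0$ at all primes other than $\ell$. If $\ell\ne p$, the possibilities at $\ell$ are $G=0,\F_2,\F_2^2$ for $(1,2)$; $G=0,\F_\ell$ for $(1,3)$ and $(1,4)$; and $G=0,\F_4$ for $(3,6)$. Each gives one isomorphism class of lattices.

At $p$, both projections are free of rank one over $O_p$, and $G=O_p/\Pi^j$. In suitable bases,
\[
L=\{(y_1,y_2)\in O_p^2:y_1\equiv y_2\bmod\Pi^j\},\qquad \gamma_1\equiv\gamma_2\bmod\Pi^j .
\]
Any $\gamma_1,\gamma_2\in O_p$ with the given minimal polynomials and satisfying this congruence can occur, by the Skolem--Noether theorem. The local endomorphism ring is
\[
R(j)=\{(x_1,x_2)\in O_p^2:\ x_1\gamma_1=\gamma_1x_1,\ x_2\gamma_2=\gamma_2x_2,\ x_1\equiv x_2\bmod\Pi^j\}.
\]
In the basis $(1,1),(0,\Pi^j)$ of $L$, the element $(x_1,x_2)$ has the matrix
\[
\begin{pmatrix}x_1&0\\ \Pi^{-j}(x_2-x_1)&\Pi^{-j}x_2\Pi^j\end{pmatrix}.
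\]
So all eigenvalues on $\ol L$ lie in $\F_{p^2}$, and
\begin{equation}\label{eq:Rj}
\begin{gathered}
R(0)^\flat=R(1),\qquad R(2)^\flat=R(3),\\
R(1)^\flat=\{(x_1,x_2)\in R(2):x_1\bmod\Pi\in\F_p\}.
\end{gathered}
\end{equation}
Unless $p=\ell$, we have $j=0$ and $\gamma\notin R(1)$. Then exactly $R(0)$ and $R(1)$ occur, and only $R(0)$ comes from superspecial surfaces. If $p=\ell$, the possible values are $j\le2$ for $(1,2)$ and $(3,6)$. They are $j\le1$ for $(1,3)$ and $(1,4)$, where $\gamma_2-1$ is a uniformizer of $O_p$.

\subsection{Commutative products}
If $p\ge5$, then $p$ is inert in both quadratic fields. There are two orders $R(1)$, one for each isomorphism between the residue fields, and complex conjugation of one factor exchanges them. If one of the residue fields is $\F_p$, there is only one order $R(1)$. This settles $\Phi_3\Phi_4$.

For $\Phi_3\Phi_6$ with $p$ odd there are also two choices at $2$. For $p=3$ this gives four orders with distinct indices. For $p\ge5$ it gives six orders. The two that are glued only at $p$ are isomorphic. The two that are glued at both $2$ and $p$ are not: for exactly one of them, both gluings are induced by a single isomorphism between the two factors $\Z[\omega]$. So $r=5$.

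Let $P=\Phi_3\Phi_6$ and $p=2$. The lattices with $j=0$ give the maximal order and two isomorphic orders $R(1)$. If $j\ge1$, the elements $\gamma_1$ and $-\gamma_2$ have order $3$ and are congruent modulo $\Pi^j$. They are conjugate under
\[
\tfrac13\sum_{\nu=0}^2(-\gamma_2)^\nu\gamma_1^{-\nu}\in1+\Pi^jO_p,
\]
so we may assume that $\gamma=(\omega,-\omega)$. Then $R(1)=R(2)$ is the one of the two orders above that contains $\gamma$. The other occurs by Proposition~\ref{prop:flat}(1). Moreover $R(1)^\flat$ and $R(3)$ have index $8$ and $16$, and do not contain $\gamma$. Hence $(s,t,r)=(2,5,4)$.

\subsection{Products with a quaternion factor}
Let $O\subset D$ be a maximal order and $\grP$ its prime ideal above $p$. An \emph{orientation} of $O$ is an isomorphism $O/\grP\to\F_{p^2}$. By Deuring's correspondence \cite[Chapter 42]{Vo}, sending $E$ to $\End(E)$ with its action on $\Lie E$ is a bijection from the isomorphism classes of supersingular elliptic curves over $\ol\F_p$ to those of oriented maximal orders. The automorphisms of the oriented order come from $\Aut(E)$, and changing the orientation corresponds to the Frobenius involution $\varphi:E\mapsto E^{(p)}$.

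For odd $p$, let $\Omega$ be the set of isomorphism classes of supersingular curves with a basis of $E[2]$. Equivalently, $\Omega$ classifies oriented maximal orders with an isomorphism $O/2O\simeq\Mat_2(\F_2)$. The group $S_3\times\langle\varphi\rangle$ acts on $\Omega$, where $S_3=\GL_2(\F_2)$.

\begin{lem}\label{lem:mu}
For odd $p$, the numbers $\mu_1^\pm,\mu_2^\pm,\mu_3^\pm$ are the multiplicities of the trivial, sign and two-dimensional representations of $S_3$ in the $(\pm1)$-eigenspace of $\varphi$ on $\mathbb C^\Omega$. Wherever they occur in Theorem~\ref{thm:main}, $h_m$ is the number of classes of supersingular curves with a subgroup of order $m$, and $t_m$ is the number of $\varphi$-orbits on these classes.
\end{lem}

\begin{proof}
The set $\Omega$ consists of the $(p-1)/2$ supersingular Legendre parameters. For $p=3$ it is a point. For $p=2$ there is one supersingular curve, and its automorphism group is transitive on the subgroups of order $3$.

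Let $p\ge5$. A transposition fixes one Legendre parameter, with $j=1728$, and a $3$-cycle fixes two, with $j=0$. So they have $e_4$ and $2e_3$ fixed points on $\Omega$. Over $\F_p$, every supersingular curve has $\pi^2=-p$ and automorphism group $\{\pm1\}$. There are $b'$ such curves with $(1+\pi)/2\in\End(E)$, for which $\pi$ is trivial on $E[2]$. There are $b$ others, for which $\pi$ acts as a transposition \cite[Chapter 4]{Wa}. A fixed point of $g\varphi$ has exactly two $\F_p$-forms on whose basis Frobenius acts by $g$. So $g\varphi$ has $3b'$, $b$ or $0$ fixed points according as $g$ has order $1$, $2$ or $3$. The character relations give \eqref{eq:mu}, and taking invariants gives \eqref{eq:ht} for $m=1,2$.

For $p\equiv2\pmod3$, Eichler's class number formula gives $h_3=(p+1)/3$. Each of the $b+b'$ curves has two rational subgroups of order $3$, as $x^2+p\equiv x^2-1\pmod 3$. Counting these pairs with weight $1/|\Aut|=1/2$ gives $b+b'$ fixed points of $\varphi$, whence the formula for $t_3$.
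\end{proof}

Let $P=\Phi_1^2\Phi_n$ with $n=3,4,6$, and put $K=\Q(\zeta_n)$. Suppose first that $p$ is inert in $K$. Our orders are suborders of $O\times O_K$, specified by the following data:
\begin{itemize}
\item a maximal order $O$;
\item a line in the simple $O/\ell O$-module, if $G\ne0$ at $\ell$;
\item an orientation $O/\grP\simeq O_K/p$, if the order at $p$ is $R(1)$.
\end{itemize}
The order determines these data. Indeed, if $G\neq0$, its first projection at $\ell$ is an Eichler order, and the character on $G$ singles out one of the two classes of stable lattices. So the types correspond to the isomorphism classes of the data. Put $m=1$ if $G=0$ and $m=\ell$ otherwise. By Lemma~\ref{lem:mu}, there are $t_m$ types with $R(0)$ and $h_m$ types with $R(1)$. Complex conjugation of $K$ changes the orientation and nothing else, so each of the two genera contains $t_m$ rings. This gives the stated values.

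Suppose that $p$ ramifies in $K$. Then $p\le3$, and $O$ is unique up to conjugacy. The orders $R(0)$ and $R(1)$ are normalized by $D_p^\times$ and give one type each. This finishes the case $n=6$. For $n=3,4$, both come from superspecial surfaces, and $R(1)^\flat=R(2)$ also occurs since it does not contain $\gamma$. The corresponding global orders are
\[
\{(x,y)\in O\times O_K:x\equiv\iota(y)\bmod p\},
\]
where $\iota:O_{K,p}\to O_p$ is an embedding. Modulo $p$, the map $\iota$ is determined by the image in $\grP/\grP^2$ of a uniformizer. The possible images form a torsor under the $p+1$ elements of norm one in $\F_{p^2}$, and the types are the orbits of $\Aut(O)$. A unit with residue $\nu$ acts by multiplication by $\nu^{1-p}$.

For $p=2$, the group $O^\times$ maps onto $\F_4^\times$, so there is one orbit. For $p=3$, choose $\Pi\in O$ with $\Pi^2=-3$. Then $\iota(\sqrt{-3})\equiv\theta\Pi$ with $\theta^4=1$. The group $\Aut(O)$ is generated by conjugation by $\Pi$ and by the group $O^\times$ of order $12$. These act by $\theta\mapsto\theta^3$ and $\theta\mapsto\pm\theta$. So there are two orbits, and complex conjugation, which sends $\theta$ to $-\theta$, preserves both. Thus $t=r=p+1$ in both cases.

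Finally let $P=\Phi_1^2\Phi_2^2$, so that the algebra is $D\times D$. Suppose that $p$ is odd. There are six genera, with distinct indices, indexed by $\dim G\in\{0,1,2\}$ at $2$ and by the choice of $R(0)$ or $R(1)$ at $p$. An element of $\Omega\times\Omega$ determines an order in each genus. As above, the type of this order determines the element up to a group $H\times H'$. Here $H\subseteq S_3\times S_3$ is the whole group, $S_2\times S_2$ or the diagonal, for $\dim G=0,1,2$ respectively. The group $H'\subseteq\langle\varphi\rangle^2$ is the whole group for $R(0)$ and the diagonal for $R(1)$.

The number of types in a genus is therefore the dimension of the space of $(H\times H')$-invariants in $\mathbb C^\Omega\otimes\mathbb C^\Omega$. Take the sum over the three choices of $H$. By Lemma~\ref{lem:mu}, for $R(0)$ we obtain the direct sum of the tensor squares of five spaces, of dimensions
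\[
\mu_1^+;\qquad\mu_1^++\mu_3^+;\qquad\mu_1^+,\ \mu_2^+,\ \mu_3^+ .
\]
For $R(1)$ we obtain these five together with the five analogous spaces with sign $-$. Hence $s=Q_2^+$ and $t=2Q_2^++Q_2^-$. Modulo inner automorphisms, the only nontrivial automorphism of $D\times D$ is the exchange of the factors. The irreducible representations of $S_3$ are orthogonal, so this exchange acts on each tensor square as the usual flip. Its trace is $2Q_1^++Q_1^-$, which gives the formula for $r$.

Let $p=2$. By \eqref{eq:Rj}, the local orders are $R(0)$, $R(1)$ and $R(2)$, which come from superspecial surfaces, together with $R(1)^\flat$ and $R(3)$. Their indices are $1,4,16,32,64$. The element $\gamma=(1,-1)$ lies in $R(1)^\flat$ but not in $R(3)$. So $R(3)$ always occurs, and $R(1)^\flat$ occurs exactly when $a\ge4$. All five orders contain $\Pi^3O_2\times\Pi^3O_2$, so they are normalized by $(1+2O_2)\times(1+2O_2)$. The Hurwitz order $O$ has class number one, and $O^\times$ maps onto $(O/2O)^\times$. Hence each genus has one type, and $t=r=3+\epsilon$. This completes the proof of Theorem~\ref{thm:main}. \qed

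\begin{proof}[Proof of Corollary~\ref{cor:total}(2)]
The only two listed isogeny classes with isomorphic endomorphism algebras are $\Phi_1^2\Phi_3$ and $\Phi_1^2\Phi_6$. By the description above, every ring of the second occurs in the first. So $N(q)$ is the sum of the numbers $r$, with the row $\Phi_1^2\Phi_6$ omitted.
\end{proof}

\end{document}
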